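\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp spectral stability for the fractional $p-$Laplacian]{Sharp stability of the variational spectrum\\ of the fractional $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the variational eigenvalues of the fractional $p-$Laplacian as the order $s$ tends to $1$. On every bounded open set supporting Hardy's inequality, the $m-$th renormalized eigenvalue equals the $s-$th power of the local one, up to a relative error $O(1-s)$ which is uniform in $m$. For $p>N$ this covers all bounded open sets. For $p\le N$ we identify the limit on an arbitrary bounded open set, and we characterize the domains where it is the Dirichlet eigenvalue of the $p-$Laplacian. We also prove strong convergence of the gradients of eigenfunctions under Hardy's inequality, and we find the sharp Sobolev threshold for their convergence on Lipschitz sets.
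\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Throughout, $1<p<\infty$ and $\Omega\subset\R^N$ is a nonempty bounded open set. For $0<s<1$, the fractional $p-$Laplacian $(-\Delta_p)^s$ is the first variation of $\frac1p[u]_{s,p}^p$, where
\[
[u]_{s,p}^p=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy.
\]
We also put $[u]_{1,p}=\|\nabla u\|_p$, so that $s=1$ gives the $p-$Laplacian. For $0<s\le1$, let $X^s$ be the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\R^N)$; thus $X^1=W^{1,p}_0(\Omega)$. The problem
\[
(-\Delta_p)^su=\lambda\,|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in X^s,
\]
has the sequence of {\it variational eigenvalues}
\begin{equation}\label{minmax}
\lambda^s_{m,p}(\Omega)=\inf_A\,\max_{u\in A}\,[u]^p_{s,p},\qquad m\ge1,
\end{equation}
where $A$ ranges over the compact symmetric subsets of $\{u\in X^s:\|u\|_p=1\}$ with Krasnosel'ski\u{\i} genus at least $m$.

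Building on the formula of Bourgain, Brezis and Mironescu \cite{BBM}, Brasco, Parini and Squassina \cite[Theorem 1.2]{BPS} showed that for Lipschitz $\Omega$
\begin{equation}\label{bps}
\lim_{s\nearrow1}(1-s)\,\lambda^s_{m,p}(\Omega)=K\,\lambda^1_{m,p}(\Omega),\qquad K=\frac1p\int_{\mathbb S^{N-1}}|\sigma_1|^p\,d\sigma.
\end{equation}
They also showed that normalized eigenfunctions converge, along a sequence, in $W^{t,q}(\R^N)$ for $p\le q<\infty$ and $0<t<p/q$. Three questions remain: how fast the convergence is, on which sets it holds, and in which norms the eigenfunctions converge. We address all three.

\begin{remark}
In \cite{BPS} the Dirichlet condition is imposed by asking $u=0$ almost everywhere outside $\Omega$. On Lipschitz sets this gives $X^s$ \cite[Proposition B.1]{BPS}. On general sets such a condition does not detect a slit, so \eqref{bps} would fail for trivial reasons. This is why we use $X^s$, as in \cite{BLP,BS}.
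\end{remark}

\subsection{Main results}
Let $d(x)=\dist(x,\R^N\setminus\Omega)$. Our first result replaces Lipschitz regularity by Hardy's inequality: for some $H\ge1$,
\begin{equation}\label{H}\tag{H}
\int_\Omega\frac{|v|^p}{d^p}\,dx\le H\int_\Omega|\nabla v|^p\,dx\qquad\text{for every }v\in C^\infty_0(\Omega).
\end{equation}
This holds whenever the complement of $\Omega$ is uniformly $p-$fat \cite{Le}, for instance on Lipschitz sets and on simply connected planar sets. If $p>N$, it holds on {\it every} $\Omega$, with $H=H(N,p)$.

\begin{theorem}[Uniform rate]\label{A}
There is $C=C(N,p)$ such that, if $\Omega$ satisfies \eqref{H}, then for every $m\ge1$ and every $0<s<1$
\begin{equation}\label{rate}
1-C\,H\,(1-s)\le\frac{(1-s)\,\lambda^s_{m,p}(\Omega)}{K\,\big(\lambda^1_{m,p}(\Omega)\big)^s}\le1+C\,\frac{1-s}{s}.
\end{equation}
\end{theorem}

The rate is exact. Indeed, with $\lambda=\lambda^1_{m,p}(\Omega)$, \eqref{rate} gives
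\[
\limsup_{s\nearrow1}\left|\frac{K\lambda-(1-s)\,\lambda^s_{m,p}(\Omega)}{(1-s)\,K\lambda}-\log\lambda\right|\le CH.
\]
Hence on each such $\Omega$, for all large $m$, the error in \eqref{bps} has precisely the order $1-s$. For $m=1$ and connected $\Omega$, the coefficient of $1-s$ is computed in Corollary \ref{first}.

\begin{remark}[Earlier quantitative results]
A comparison with $(\lambda^1_{m,p})^s$ up to a multiplicative constant was proved by Chen and Song \cite{CS} for $p=2$ under an exterior cone condition, and by Brasco and Salort \cite{BS} for $m=1$ on Lipschitz sets. Rates for the linear Poisson problem are in \cite{BdT,JSW}. The closest nonlinear result we know is due to Daoud and Hajaiej \cite{DH}. They treat the operator $\frac{d}{ds}(-\Delta_p)^s$ on Lipschitz domains, and obtain errors $C_m(1-s)$ and first-order laws for its minimax levels. In \eqref{rate} both bounds tend to $1$, neither depends on $m$, and $\Omega$ enters only through $H$.
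\end{remark}

One would like to drop \eqref{H} for $p\le N$ too. This is impossible, and the obstruction can be described exactly. Set
\[
X^*=W^{1,p}(\R^N)\cap\bigcap_{0<s<1}X^s\ \supset\ W^{1,p}_0(\Omega),
\]
and define $\lambda^*_{m,p}(\Omega)$ by \eqref{minmax} with $s=1$ and $X^*$ in place of $X^1$. Let $C_{s,p}$ be the capacity associated with $W^{s,p}(\R^N)$. A set $U$ is {\it quasi-open} if there are open sets $O$, with $C_{1,p}(O)$ arbitrarily small, such that $U\cup O$ is open.

\begin{theorem}[Arbitrary open sets]\label{B}
For every bounded open set $\Omega$ and every $m\ge1$,
\begin{equation}\label{limit}
\lim_{s\nearrow1}(1-s)\,\lambda^s_{m,p}(\Omega)=K\,\lambda^*_{m,p}(\Omega).
\end{equation}
If $p\le N$, then moreover:
\begin{itemize}
\item[(a)] $X^*=W^{1,p}_0(\Omega)$ if and only if, for every quasi-open $U\subset\R^N$,
\begin{equation}\label{C}\tag{C}
\dim_{\mathcal H}(U\setminus\Omega)\le N-p\quad\Longrightarrow\quad C_{1,p}(U\setminus\Omega)=0.
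\end{equation}
\item[(b)] Condition \eqref{C} implies \eqref{bps} for all $m$. If $\Omega$ is connected, \eqref{bps} for $m=1$ implies \eqref{C}.
\item[(c)] There is a connected $\Omega$ on which \eqref{bps} fails for $m=1$. Also, for every positive function $\omega$ with $\omega(0^+)=0$, there is a connected $\Omega$ satisfying \eqref{C} for which
\[
\limsup_{s\nearrow1}\frac{K\lambda^1_{1,p}(\Omega)-(1-s)\,\lambda^s_{1,p}(\Omega)}{\omega(1-s)}=+\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{B} is modelled on the theory of the $p-$Laplacian with varying $p$. There, a counterexample based on a Cantor set was found by Lindqvist \cite{Li}, while Degiovanni and Marzocchi \cite{DM2} used an intersection space and showed that on connected sets the first eigenvalue decides the convergence of the others.
\end{remark}

\begin{theorem}[Eigenfunctions]\label{E}
Fix $m$. Let $s_j\nearrow1$ and let $u_j$ be an eigenfunction for $\lambda^{s_j}_{m,p}(\Omega)$ with $\|u_j\|_p=1$. A subsequence converges in $L^p$ to some $u\in X^*$ such that
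\begin{equation}\label{limeq}
\int|\nabla u|^{p-2}\nabla u\cdot\nabla v\,dx=\lambda^*_{m,p}(\Omega)\int|u|^{p-2}u\,v\,dx\qquad\text{for every }v\in X^*.
\end{equation}
For $p\le q<\infty$, this subsequence converges in $W^{t,q}(\R^N)$ in each of the following cases.
\begin{itemize}
\item[(a)] $\Omega$ is arbitrary and $0<t<p/q$.
\item[(b)] $\Omega$ satisfies \eqref{H} and $0<t<(p+\gamma)/q$, where $\gamma=\gamma(N,p,H)>0$. Here $X^*=W_0^{1,p}(\Omega)$, and $u_j\to u$ strongly in $W^{1,p}_0(\Omega)$.
\item[(c)] $\Omega$ is Lipschitz and
\[
0<t<\tau(q):=\frac{p+1}{q}+(p+1-N)_+\left(\frac1p-\frac1q\right).
\]
\end{itemize}
For all $N$, $p$ and $q\ge p$, statement {\rm(c)} becomes false if $\tau(q)$ is replaced by a larger number.
\end{theorem}

\begin{remark}
For $p=2$ and $t=1$, the threshold $\tau$ gives the exponents $q=3$ (if $N\ge3$) and $q=4$ (if $N=2$) familiar from Jerison and Kenig \cite{JK}. The use of translations and convexity to gain regularity on Lipschitz sets goes back to Savar\'e \cite{Sa}. For fixed $s$, Borthagaray, Li and Nochetto \cite{BLN} gained $1/\max\{p,2\}$ derivatives in this way. We need estimates which are uniform as $s\nearrow1$.
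\end{remark}

We do not decide the borderline case $t=\tau(q)$, nor whether \eqref{C} is necessary on disconnected sets. We do not claim that \eqref{H} is necessary for a linear rate.

\subsection{Plan of the paper}
Section \ref{s2} contains inequalities with constants independent of $s$. In Section \ref{s3} we construct a linear map from $X^s$ to $W^{1,p}_0(\Omega)$ which increases the renormalized energy by at most a factor $1+O(1-s)$. Being linear, it transports all the minimax classes at once, and Theorem \ref{A} follows. Sections \ref{s4} and \ref{s5} prove Theorems \ref{B} and \ref{E}. The sharpness of $\tau(q)$ is shown in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We write $\e=1-s$, $J(a)=|a|^{p-2}a$, $Du(x,y)=u(x)-u(y)$, $\delta_hu=u(\cdot+h)-u$ and $\delta_h^2=\delta_h\delta_h$. For $0<s<1$ we set
\[
d\mu_s=\frac{\e}{K}\,\frac{dx\,dy}{|x-y|^{N+sp}},\qquad E_s(u;A)=\iint_{A\times A}|Du|^p\,d\mu_s,\qquad \Lambda^s_m=\frac\e K\,\lambda^s_{m,p}(\Omega),
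\]
together with $E_s(u)=E_s(u;\R^N)$ and $E_1(u)=\|\nabla u\|_p^p$. A {\it normalized eigenfunction at level $\Lambda$} is a function $u\in X^s$ with $\|u\|_p=1$ and
\begin{equation}\label{eq}
\iint J(Du)\,Dv\,d\mu_s=\Lambda\int J(u)\,v\,dx\qquad\text{for every }v\in X^s.
\end{equation}
In particular $E_s(u)=\Lambda$. Note that $\{d<r\}$ contains $\R^N\setminus\Omega$. We use the cut-off functions
\[
\zeta_r=\min\{1,(d/r-1)_+\},
\]
which vanish on $\{d\le r\}$, equal $1$ on $\{d\ge2r\}$ and are $1/r-$Lipschitz.

The space $X^s$ contains the $W^{s,p}$ functions compactly supported in $\Omega$. It is stable under truncation, under multiplication by bounded Lipschitz functions, and under bi-Lipschitz maps of $\R^N$ which preserve $\Omega$. About the genus, we only use that odd continuous maps do not decrease it. Until Section \ref{s5}, constants depend only on $N$ and $p$ unless otherwise stated.

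\subsection{Some functional inequalities}
In polar coordinates,
\begin{equation}\label{polar}
E_s(u)=\int_0^\infty\Phi_u\,d\nu_s,\qquad\Phi_u(r)=\frac1{pK}\int_{\mathbb S^{N-1}}\frac{\|\delta_{r\sigma}u\|_p^p}{r^p}\,d\sigma,\qquad d\nu_s=p\,\e\,r^{p\e-1}dr.
\end{equation}
Observe that $\nu_s((0,R))=R^{p\e}$. For $u\in W^{1,p}(\R^N)$ we have $\Phi_u(r)\le\min\{E_1(u),Cr^{-p}\|u\|_p^p\}$. Splitting the integral at $r=\|u\|_p/\|\nabla u\|_p$, we obtain
\begin{equation}\label{upper}
E_s(u)\le\left(1+C\,\frac\e s\right)E_1(u)^s\,\|u\|_p^{p\e}.
\end{equation}
The inclusions $X^1\subset X^*\subset X^s$ are continuous, so on every $\Omega$
\begin{equation}\label{upperm}
\Lambda^s_m\le\left(1+C\,\frac\e s\right)(\lambda^*_{m,p})^s\le\left(1+C\,\frac\e s\right)(\lambda^1_{m,p})^s.
\end{equation}

The next lemma is a localized form of known estimates, see \cite{BBM2} and \cite[Lemma A.1]{BLP}.

\begin{lemma}
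For $0<s<1$, $u\in L^p(\R^N)$, $h\in\R^N$ and every cube $Q$ of side $\ell$,
\begin{align}
\|\delta_hu\|_p^p&\le C\,|h|^{sp}\iint_{\{|x-y|<|h|\}}|Du|^p\,d\mu_s,\label{transl}\\
\iint_{Q\times Q}|Du|^p\,dx\,dy&\le C\,\ell^{N+sp}\,E_s(u;Q).\label{cube}
\end{align}
\end{lemma}
\begin{proof}
The function $f(h)=\|\delta_hu\|_p$ is subadditive. For $0<r\le|h|$ and $n=\lceil2|h|/r\rceil$, we have $f(h)\le n\,(f(z)+f(h/n-z))$. Averaging over $z\in B_{r/2}$ gives
\[
f(h)^p\le C\,|h|^p\,r^{-N-p}\int_{B_r}f(z)^p\,dz.
\]
Integration against $\nu_s$ on $(0,|h|)$ and Fubini's theorem yield \eqref{transl}.

For \eqref{cube}, extend $u|_Q$ by even reflections to a $2\ell-$periodic function. The argument above applies to it, with $x$ ranging over a period cell. The folding map onto $Q$ does not increase distances, so for $|h|\le\sqrt N\ell$ the right-hand side of \eqref{transl} is at most $C\ell^{sp}E_s(u;Q)$. It remains to integrate over these $h$.
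\end{proof}

Taking $|h|=\diam\Omega$ in \eqref{transl}, we get
\begin{equation}\label{poinc}
\|u\|_p^p\le C\,(\diam\Omega)^{sp}\,E_s(u),\qquad u\in X^s.
\end{equation}

\subsection{Gaussian smoothing}
Mollification and Jensen's inequality are a standard way to bound nonlocal energies from below, see \cite{Po}. With the Gaussian kernel one can use all scales at once and lose no constant. Let $g$ and $g_1$ be the standard Gaussian densities on $\R^N$ and on $\R$, and set
\[
P_ru(x)=\int u(x+rz)\,g(z)\,dz.
\]

\begin{lemma}\label{gauss}
If $0<s<1$, $p\e\le2$ and $u\in W^{s,p}(\R^N)$, then
\[
\int_0^\infty E_1(P_ru)\,d\nu_s(r)\le E_s(u).
\]
Moreover, for every $r>0$,
\begin{equation}\label{fixed}
r^{p\e}\,E_1(P_ru)\le E_s(u),\qquad\|P_ru-u\|_p^p\le C\,r^{sp}\,E_s(u).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\sigma\in\mathbb S^{N-1}$ and write $z=z'+a\sigma$ with $z'\perp\sigma$. Since $a\,g(z)$ is odd in $a$,
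\[
\partial_\sigma P_ru(x)=\frac1r\int u(x+rz)\,a\,g(z)\,dz=\int\frac{\delta_{ra\sigma}u(x+rz')}{ra}\,a^2g(z)\,dz.
\]
The measure $a^2g(z)\,dz$ has mass $1$. We apply Jensen's inequality, integrate in $x$ and $\sigma$, and use $\int_{\mathbb S^{N-1}}|\sigma\cdot\xi|^pd\sigma=pK|\xi|^p$. This gives
\[
E_1(P_ru)\le\int_\R\Phi_u(r|a|)\,a^2g_1(a)\,da.
\]
By \eqref{polar}, the $\nu_s-$integral of the right-hand side is $E_s(u)\int|a|^{2-p\e}g_1(a)\,da$, and the last integral is at most $1$ by H\"older's inequality.

By the semigroup property, $r\mapsto E_1(P_ru)$ is nonincreasing. This gives the first bound in \eqref{fixed}. The second follows from \eqref{transl}.
\end{proof}

\subsection{A weighted Hardy inequality}
The next proof uses the stability of \eqref{H} under small power weights, a known phenomenon (see \cite{KZ}). For $sp>N$, fractional Hardy inequalities on general open sets are studied in \cite{CP}.

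\begin{lemma}\label{hardy}
Assume \eqref{H}. Let $\e>0$ and $\gamma\ge0$ be at most $\frac14H^{-1/p}$, and let $W=(d+r)^{-\gamma}$ with $r>0$. Then for every $u\in X^s$
\[
\int_\Omega\frac{|u|^p}{d^{sp}}\,W\,dx\le C\,H\iint\min\{W(x),W(y)\}\,|Du|^p\,d\mu_s.
\]
\end{lemma}
\begin{proof}
By density we may take $u\in C_0^\infty(\Omega)$. The weight $w=d^\e W^{1/p}$ satisfies $|\nabla w|\le\frac12H^{-1/p}w/d$. If $v$ is Lipschitz with compact support in $\Omega$, we apply \eqref{H} to $vw$ and absorb the term containing $\nabla w$. We obtain
\begin{equation}\label{wh}
\int_\Omega\frac{|v|^p}{d^{sp}}\,W\,dx\le2^pH\int_\Omega\frac{d^p|\nabla v|^p}{d^{sp}}\,W\,dx.
\end{equation}

Take a Whitney decomposition $\{Q\}$ of $\Omega$. The enlarged cubes $Q^*=\frac98Q$ have bounded overlap, and on each of them $d$ is comparable to the side length. Choose $c=c(N)\le1/2$ so that $B_x=B_{cd(x)}(x)\subset Q^*$ for $x\in Q$. With $\rho$ a standard mollifier, put
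\[
v(x)=\int k(x,y)\,u(y)\,dy,\qquad k(x,y)=\rho_{cd(x)}(x-y),\qquad x\in\Omega.
\]
This function is admissible in \eqref{wh}. We have $\int k\,dy=1$, $\int\nabla_xk\,dy=0$ and $|k|+d(x)|\nabla_xk|\le Cd(x)^{-N}1_{B_x}(y)$. Therefore, for almost every $x\in\Omega$,
\[
|v(x)-u(x)|^p+d(x)^p|\nabla v(x)|^p\le\frac C{d(x)^N}\int_{B_x}|Du(x,y)|^p\,dy.
\]
Multiply by $Wd^{-sp}$ and integrate over $Q$. By \eqref{cube}, the result is at most $C(\inf_{Q^*}W)\,E_s(u;Q^*)$. We sum over $Q$ and conclude by \eqref{wh} and $|u|\le|v|+|v-u|$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

\subsection{A transfer operator}
Since $\nu_s$ is a probability measure on $(0,1)$, the linear operator
\[
T_su=\int_0^1\zeta_r\,P_ru\ d\nu_s(r)
\]
is an average of Lipschitz functions with compact support in $\Omega$.

\begin{proposition}\label{transfer}
Let $1/2\le s<1$ and $p\e\le2$. If $u\in X^s$ and $I_s(u):=\int_\Omega|u|^pd^{-sp}\,dx<\infty$, then $T_su\in W^{1,p}_0(\Omega)$ and
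\[
E_1(T_su)\le E_s(u)+C\,\e\,I_s(u),\qquad\|T_su-u\|_p\le C\,\e\,\big(E_s(u)+I_s(u)\big)^{1/p}.
\]
\end{proposition}
\begin{proof}
As $\zeta_r=1$ on $\{d\ge2r\}$, we have
\[
E_1(\zeta_rP_ru)\le E_1(P_ru)+\frac C{r^p}\int_{\{d<2r\}}\big(|P_ru|^p+r^p|\nabla P_ru|^p\big)\,dx.
\]
By Jensen's inequality and $d(x+rz)\le d(x)+r|z|$, the last integral is at most
\[
\int(1+|z|^p)\,g(z)\int_{\{d<(2+|z|)r\}}|u(y)|^p\,dy\,dz.
\]
We now integrate against $\nu_s$. For $y\in\Omega$,
\[
\int_{d(y)/(2+|z|)}^\infty r^{-p}\,d\nu_s(r)=\frac\e s\,\frac{(2+|z|)^{sp}}{d(y)^{sp}}.
\]
Together with Lemma \ref{gauss}, this shows that
\[
\int_0^1E_1(\zeta_rP_ru)\,d\nu_s(r)\le E_s(u)+C\,\e\,I_s(u).
\]
Thus the integral defining $T_su$ converges in $W^{1,p}_0(\Omega)$, and the first estimate follows from the convexity of $E_1$. Next, by \eqref{fixed},
\[
\|\zeta_rP_ru-u\|_p\le\|P_ru-u\|_p+\|u\|_{L^p(\{d<2r\})}\le C\,r^s\big(E_s(u)+I_s(u)\big)^{1/p}.
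\]
Since $\int_0^1r^s\,d\nu_s\le p\e$, the second estimate follows.
\end{proof}

\subsection{Comparison of the minimax levels}
The upper bound in \eqref{rate} is contained in \eqref{upperm}. For the lower bound we may assume that $H\e$ is smaller than a constant depending on $N$ and $p$, since otherwise the bound is trivial for large $C$. Lemma \ref{hardy} with $\gamma=0$ gives $I_s\le CHE_s$ on $X^s$. Hence $T_s:X^s\to W^{1,p}_0(\Omega)$ is continuous, with
\begin{equation}\label{T}
E_1(T_su)\le(1+CH\e)\,E_s(u),\qquad\|T_su-u\|_p\le CH\e\,E_s(u)^{1/p}.
\end{equation}

Both $H$ and the quotient in \eqref{rate} are invariant under dilations of $\Omega$, so we may suppose that $\Lambda^s_m=1$. Let $1<L<2$, and let $A$ be admissible in \eqref{minmax} with $E_s\le L$ on $A$. On $A$ we have $\|T_su\|_p\ge1-CH\e\ge1/2$. The map $u\mapsto T_su/\|T_su\|_p$ is therefore odd and continuous on $A$, and its image is admissible for $\lambda^1_{m,p}$. Letting $L\searrow1$, we find
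\[
\lambda^1_{m,p}\le\frac{1+CH\e}{(1-CH\e)^p}\le1+C'H\e.
\]
Thus $\Lambda^s_m/(\lambda^1_{m,p})^s\ge1-C'H\e$, as required.\qed

\begin{remark}\label{equal}
Under \eqref{H} we have $X^*=W^{1,p}_0(\Omega)$. Indeed, if $u\in X^*$, then by \eqref{upper} and \eqref{T} the functions $T_su$ are bounded in $W^{1,p}_0(\Omega)$ and tend to $u$ in $L^p$ as $s\nearrow1$.
\end{remark}

\section{Proof of Theorem \ref{B}}\label{s4}

\subsection{Convergence of the variational eigenvalues}

\begin{lemma}\label{compact}
Let $s_j\nearrow1$ and $u_j\in X^{s_j}$, with $E_{s_j}(u_j)$ bounded. Along a subsequence, $u_j\to u$ in $L^p$, where $u\in X^*$ and $E_1(u)\le\liminf E_{s_j}(u_j)$.
\end{lemma}
\begin{proof}
By \eqref{transl} and \eqref{poinc}, for each $t<1$ the sequence is eventually bounded in $X^t$. Hence a subsequence converges in $L^p$, and by weak closedness its limit $u$ lies in every $X^t$. For fixed $r$, \eqref{fixed} gives $E_1(P_ru)=\lim E_1(P_ru_j)\le\liminf E_{s_j}(u_j)$. Now let $r\searrow0$.
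\end{proof}

In view of \eqref{upperm}, to prove \eqref{limit} it suffices to show that $\lambda^*_{m,p}\le L$ whenever $L>\liminf_{s\nearrow1}\Lambda^s_m$. We use a finite-dimensional projection, in the spirit of \cite{CD,DM1}.

Choose $s_j\nearrow1$ and admissible sets $A_j\subset X^{s_j}$ on which $E_{s_j}\le L$. The set $\mathcal B=\{v\in X^*:E_1(v)\le L\}$ is convex, symmetric and compact in $L^p$. Given $0<\eta<1/2$, take a finite symmetric $\eta-$net $\mathcal N\subset\mathcal B$ for the $L^p$ distance. By Lemma \ref{compact}, for large $j$ every $u\in A_j$ is at distance less than $\eta$ from $\mathcal B$. Therefore
\[
\pi(u)=\frac{\sum_{v\in\mathcal N}(2\eta-\|u-v\|_p)_+\,v}{\sum_{v\in\mathcal N}(2\eta-\|u-v\|_p)_+}
\]
is an odd continuous map from $A_j$ into $\mathcal B\cap\operatorname{span}\mathcal N$, and $\|\pi(u)-u\|_p\le2\eta$. Normalizing its image, we get $\lambda^*_{m,p}\le L\,(1-2\eta)^{-p}$. Letting $\eta\searrow0$ proves \eqref{limit}.

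\subsection{The capacitary condition}
From now on in this section $p\le N$, and Sobolev functions are taken quasicontinuous. We use the following facts, valid for $0<s\le1$.
\begin{itemize}
\item A function $u\in W^{s,p}(\R^N)$ belongs to $X^s$ if and only if $C_{s,p}(\{u\ne0\}\setminus\Omega)=0$ \cite[Theorems 9.1.3 and 10.1.1]{AH}.
\item If $C_{s,p}(A)=0$, then $\dim_{\mathcal H}A\le N-sp$. If $\dim_{\mathcal H}A<N-sp$, then $C_{s,p}(A)=0$ \cite[Proposition 4.4.4 and Section 5.1]{AH}.
\end{itemize}
A $C_{1,p}-$quasicontinuous function is also $C_{s,p}-$quasicontinuous. It follows that
\begin{equation}\label{Xstar}
X^*=\big\{u\in W^{1,p}(\R^N):\ \dim_{\mathcal H}(\{u\ne0\}\setminus\Omega)\le N-p\big\}.
\end{equation}

\begin{proof}[Proof of {\rm(a)}]
The set $\{u\ne0\}$ is quasi-open, so \eqref{C} implies $X^*=X^1$. Conversely, suppose that $U$ violates \eqref{C}. There are an open set $O$ with $U\cup O$ open, and $v\in W^{1,p}(\R^N)$ with $v\ge1$ on $O$ and with norm so small that $C_{1,p}(\{v\ge1\})<C_{1,p}(U\setminus\Omega)$. Then $(U\setminus\Omega)\cap\{v<1\}$ has positive capacity. By countable subadditivity, for some $\psi\in C_0^\infty(U\cup O)$ the function $u=\psi\,(1-v)_+$ is nonzero on a subset of $\R^N\setminus\Omega$ of positive capacity. Since $\{u\ne0\}\subset U$, we have $u\in X^*\setminus X^1$.
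\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The first assertion follows from (a) and \eqref{limit}. Now let $\Omega$ be connected and $\lambda^*_{1,p}=\lambda^1_{1,p}$. Let $\varphi\in W^{1,p}_0(\Omega)$ be a first eigenfunction, positive in $\Omega$. It also minimizes the Rayleigh quotient on $X^*$, so it solves \eqref{limeq} with $m=1$.

Let $v\in X^*$ be bounded and nonnegative, and let $\eta>0$. By \eqref{Xstar}, $v^p(\varphi+\eta)^{1-p}$ is a nonnegative element of $X^*$. Testing with it and using H\"older's inequality gives
\[
\left\|\frac{v\,\nabla\varphi}{\varphi+\eta}\right\|_p\le\frac p{p-1}\,\|\nabla v\|_p.
\]
Consequently the functions $v\varphi/(\varphi+\eta)$, which belong to $W^{1,p}_0(\Omega)$, are bounded in that space. They tend to $v$ in $L^p$ as $\eta\searrow0$, so $v\in W^{1,p}_0(\Omega)$. Truncating positive and negative parts, we get $X^*=W^{1,p}_0(\Omega)$, and \eqref{C} follows from (a).
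\end{proof}

\subsection{Counterexamples}
We prove (c). Here $N\ge p>1$, so $N\ge2$. Let $G$ be the Cantor set whose $n-$th generation consists of $2^{nN}$ disjoint closed cubes of side $\ell_n$, where for large $n$
\[
\ell_n^{N-p}=2^{-nN}n^{2(p-1)}\quad\text{if }p<N,\qquad\ell_n=2^{-n^2}\quad\text{if }p=N.
\]
Covering by generations shows that $\dim_{\mathcal H}G\le N-p$. By \cite[Theorem 5.3.2]{AH}, $C_{1,p}(G)>0$ provided that
\[
\sum_n\big(2^{nN}\ell_n^{N-p}\big)^{-\frac1{p-1}}<\infty\quad\text{if }p<N,\qquad\sum_n2^{-\frac{nN}{p-1}}\log\frac1{\ell_n}<\infty\quad\text{if }p=N,
\]
and this is the case. Removing a small copy of $G$ from a bounded domain leaves it connected, because $\dim_{\mathcal H}G<N-1$. The new domain violates \eqref{C}, with $U$ the original one. By (b) it has $\lambda^*_{1,p}<\lambda^1_{1,p}$, which is the first claim.

For the second claim, let $\Omega_0$ be a ball and $x_0\in\partial\Omega_0$. We construct domains $\Omega_j$ and functions $\varphi_j\in C^\infty_0(\Omega_j)$ inductively. Take a closed cube in $\Omega_{j-1}\cap B_{1/j}(x_0)$ which avoids the supports of $\varphi_1,\dots,\varphi_{j-1}$, and build in it a copy $G_j$ of $G$. By the first claim and \eqref{limit}, there are $s_j\in(1-1/j,1)$ and $\varphi_j\in C^\infty_0(\Omega_{j-1}\setminus G_j)$ with $\|\varphi_j\|_p=1$ and
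\[
E_{s_j}(\varphi_j)<\lambda^1_{1,p}(\Omega_{j-1}\setminus G_j)-j\,\omega(1-s_j).
\]
Define $\Omega_j$ by removing from $\Omega_{j-1}$ a generation of $G_j$ which avoids the support of $\varphi_j$.

The set $\Omega=\bigcap_j\Omega_j$ is a ball minus disjoint closed cubes accumulating only at $x_0$, so it is open and connected. It contains the support of each $\varphi_j$ and is contained in each $\Omega_{j-1}\setminus G_j$. Hence, on $\Omega$,
\[
\Lambda^{s_j}_1<\lambda^1_{1,p}(\Omega)-j\,\omega(1-s_j).
\]
Finally, $\R^N\setminus\Omega$ has positive lower density at each of its points. A function in $X^*$ vanishes almost everywhere on this set, hence at all its Lebesgue points in it, hence quasi-everywhere on it \cite[Theorem 6.2.1]{AH}. Thus $X^*=X^1$, and \eqref{C} holds.\qed

\section{Proof of Theorem \ref{E}}\label{s5}

In the first two subsections, $u\in X^s$ is a normalized eigenfunction at a level $\Lambda\le L$, and $s$ is close to $1$. Constants may now depend on $\Omega$, $L$ and the exponent $\gamma$ below, but never on $s$ or $u$. Set
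\[
R(b,a)=|b|^p-|a|^p-p\,J(a)(b-a)\ge0.
\]
By \eqref{eq}, for every $v\in X^s$ we have
\begin{equation}\label{breg}
\iint R(Dv,Du)\,d\mu_s=E_s(v)-E_s(u)-p\,\Lambda\int J(u)(v-u)\,dx.
\end{equation}

\subsection{Boundedness and boundary decay}
The following bound is standard, compare \cite[Section 2.4]{BPS}. We check that it needs no regularity of $\Omega$.

\begin{lemma}\label{bounded}
For $s\ge3/4$ we have $\|u\|_\infty\le C$.
\end{lemma}
\begin{proof}
By \eqref{transl}, \eqref{poinc} and the Sobolev embedding of $W^{1/2,p}$, there is $\bar q=\bar q(N,p)>p$ such that $\|v\|^p_{\bar q}\le CE_s(v)$ on $X^s$. Let $k>0$, $w_i=(u-(2-2^{-i})k)_+$ and $Y_i=\|w_i\|_p^p$. Where $w_{i+1}>0$ we have $u\le2^{i+2}w_i$ and $w_i\ge2^{-i-1}k$. Testing \eqref{eq} with $w_{i+1}$ gives $E_s(w_{i+1})\le C2^{ip}Y_i$. With $\vartheta=1-p/\bar q$, H\"older's inequality then yields
\[
Y_{i+1}\le C\,2^{ip}\,Y_i\,|\{w_{i+1}>0\}|^\vartheta\le C\,4^{ip}\,k^{-p\vartheta}\,Y_i^{1+\vartheta}.
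\]
Since $Y_0\le1$, we get $Y_i\to0$ for a large $k$ independent of $s$. Thus $u\le2k$, and the same holds for $-u$.
\end{proof}

Part (i) of the next lemma adapts an idea used by Davies \cite{Da} for linear local operators.

\begin{lemma}\label{decay}
For $s$ close to $1$ and every $r>0$ the following hold.
\begin{itemize}
\item[(i)] Under \eqref{H}, with $\gamma=c(N,p)\,H^{-1/p}\le1/4$,
\[
E_s(u;\{d<r\})\le C\,r^\gamma\qquad\text{and}\qquad\int_\Omega\frac{|u|^p}{d^{sp+\gamma}}\,dx\le C.
\]
\item[(ii)] If $\Omega$ is Lipschitz, then $E_s(u;\{d<r\})\le C\,r^s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We test \eqref{eq} with $uW$, where $W=(d+r)^{-\gamma}$. By symmetry it is enough to consider pairs with $W(y)\ge W(x)$. Put $\kappa=W(y)/W(x)-1$. By Young's inequality,
\[
J(Du)\,D(uW)=W(x)\big(|Du|^p-\kappa\,u(y)J(Du)\big)\ge\frac{W(x)}p\big(|Du|^p-\kappa^p|u(y)|^p\big).
\]
For $y\in\Omega$ and $\xi=|x-y|/d(y)$, convexity in $\gamma\in[0,1/4]$ gives
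\[
\kappa\le(1+\xi)^\gamma-1\le4\gamma\min\{\xi,\xi^{1/4}\}.
\]
Moreover, for $s\ge1/2$,
\[
\e\int\frac{\min\{\xi,\xi^{1/4}\}^p}{|x-y|^{N+sp}}\,dx\le\frac{C(N,p)}{d(y)^{sp}}.
\]
Hence the finite quantity $I=\iint\min\{W(x),W(y)\}|Du|^p\,d\mu_s$ satisfies
\[
I\le p\,\Lambda\int_\Omega|u|^pW\,dx+C(N,p)\,\gamma^p\int_\Omega\frac{|u|^p}{d^{sp}}\,W\,dx.
\]
By Lemma \ref{hardy}, the last term is at most $I/2$ if $c(N,p)$ is small. The first term is bounded, by $W\le1+d^{-sp}$ and the unweighted case of that lemma. So $I\le C$, uniformly in $r$. The first claim follows because $W\ge(2r)^{-\gamma}$ on $\{d<r\}$. The second follows from Lemma \ref{hardy} on letting $r\searrow0$.

(ii) Only small $r$ matter. Cover $\partial\Omega$ by finitely many charts in which $\Omega$ lies below a Lipschitz graph in a direction $\mathbf n_i$. Take smooth $\psi_i\ge0$, compactly supported in the charts, with sum $1$ near $\partial\Omega$. Put $\Psi(x)=x+rM\sum_i\psi_i(x)\,\mathbf n_i$.

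If $M=M(\Omega)$ is large and $r$ is small, then $\Psi$ is a diffeomorphism sending $\{d<r\}$ into $\R^N\setminus\Omega$. To see this, perform the displacements one at a time, starting with the largest. After the first one the point is outside $\Omega$, and the others keep it outside.

Thus $v=u\circ\Psi$ belongs to $X^s$ and vanishes on $\{d<r\}$. A change of variables gives $E_s(v)\le(1+Cr)E_s(u)$, while \eqref{fixed} gives
\[
\|v-u\|_p\le C\,\|u-P_ru\|_p+C\,r\,\|\nabla P_ru\|_p\le C\,r^s.
\]
The right-hand side of \eqref{breg} is therefore at most $Cr^s$. On $\{d<r\}\times\{d<r\}$, the integrand on the left equals $R(0,Du)=(p-1)|Du|^p$.
\end{proof}

\subsection{From boundary decay to differentiability}

\begin{proposition}\label{besov}
Let $0<\gamma<1$ and $(1+\gamma)/2\le s<1$. Suppose that
\begin{equation}\label{dec}
E_s(u;\{d<\ell\})\le M\,\ell^\gamma\qquad\text{for every }\ell>0.
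\end{equation}
Then $\|\delta_h^2u\|_p\le C\,|h|^{s+\gamma/p}$ for all $h$, where $C$ also depends on $M$.
\end{proposition}
\begin{proof}
It suffices to fix $0<r\le1/2$ and estimate $\Theta=\sup_{|h|\le r}\|\delta^2_hu\|_p$. By \eqref{transl} we know that $\Theta\le Cr^s$. For $|h|\le r$ and $3r\le\ell\le\diam\Omega$, define
\[
\Psi_\pm(x)=x\pm\zeta_\ell(x)\,h,\qquad u^\pm=u\circ\Psi_\pm^{-1}.
\]
The maps $\Psi_\pm$ are bi-Lipschitz and fix every point outside $\Omega$, so $u^\pm\in X^s$. On $\{d\ge3\ell\}$ we have $u^\pm=u(\cdot\mp h)$.

\smallskip\noindent{\it Step 1: the energy.} Changing variables, $E_s(u^\pm)=\iint k_\pm|Du|^p\,d\mu_s$, where
\[
k_\pm=\big(1\pm a(x)\big)\big(1\pm a(y)\big)\left|\frac{x-y}{|x-y|}\pm b\right|^{-N-sp},\qquad a=h\cdot\nabla\zeta_\ell,\qquad b=\frac{D\zeta_\ell}{|x-y|}\,h.
\]
Here $|a|,|b|\le r/\ell\le1/3$. The first-order terms cancel in $k_++k_-$, so that
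\[
|k_++k_--2|\le C\left(|a(x)\,a(y)|+\frac r\ell\,|b|\right).
\]
Let $\bar d=\max\{d(x),d(y)\}$. If $\bar d\ge4\ell$, then $a(x)a(y)=0$, and either $b=0$ or $|x-y|\ge\bar d/2$. In all cases $|k_++k_--2|\le C(r/\ell)^2\min\{1,\ell/\bar d\}$. Summing over dyadic ranges of $\bar d$, and using \eqref{dec} with $\gamma<1$, we get
\begin{equation}\label{st1}
E_s(u^+)+E_s(u^-)-2E_s(u)\le C\,(r/\ell)^2\,\ell^\gamma.
\end{equation}

\noindent{\it Step 2: the right-hand side.} Let $v=u*\rho_r$, with $\rho_r$ an even mollifier supported in $B_r$. Since $\nabla^2\rho_r$ is even and has zero mean, the definition of $\Theta$ and \eqref{transl} give
\[
\|u-v\|_p+r^2\|\nabla^2v\|_p\le C\,\Theta,\qquad\|\nabla v\|_p\le C\,r^{s-1}.
\]
Write $\Psi_\pm^{-1}(x)=x+\xi_\pm(x)$, where $\xi_\pm=\mp(\zeta_\ell\circ\Psi_\pm^{-1})\,h$. The maps $\xi_\pm$ are $1/2-$Lipschitz, $|\xi_\pm|\le r$, and $|\xi_++\xi_-|\le2r^2/\ell$. We apply Taylor's formula with integral remainder to $v(x+\xi_\pm(x))$. As the maps $x\mapsto x+\vartheta\xi_\pm(x)$, $0\le\vartheta\le1$, are uniformly bi-Lipschitz, we obtain
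\begin{equation}\label{st2}
\|u^++u^--2u\|_p\le C\left(\Theta+r^{1+s}/\ell\right).
\end{equation}

\noindent{\it Step 3: summation.} Add the identities \eqref{breg} for $u^+$ and $u^-$. Since $R\ge0$ and $\ell^s\le C\ell^\gamma$, \eqref{st1} and \eqref{st2} imply
\begin{equation}\label{st3}
\iint_{\{d\ge3\ell\}\times\{d\ge3\ell\}}R(Du+D\delta_hu,Du)\,d\mu_s\le C\,\beta_\ell,\qquad\beta_\ell:=(r/\ell)^{1+s}\ell^\gamma+\Theta.
\end{equation}
Let $\ell$ range over the numbers $3\cdot2^ir\le\diam\Omega$, $i\ge0$, and set
\[
A_\ell=\big\{(x,y):\ |x-y|<r,\ \ 3\ell\le\min\{d(x),d(y)\}<6\ell\big\}.
\]
By \eqref{dec}, $\iint_{A_\ell}|Du|^p\,d\mu_s\le C\ell^\gamma$. The elementary inequality $R(a+z,a)\ge c\,(|a|+|z|)^{p-2}z^2$ implies, with $R=R(a+z,a)$,
\[
|z|^p\le CR\quad\text{if }p\ge2,\qquad|z|^p\le C\big(R+R^{p/2}|a|^{p(1-p/2)}\big)\quad\text{if }p<2.
\]
Hence, by \eqref{st3} and H\"older's inequality,
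\[
\iint_{A_\ell}|D\delta_hu|^p\,d\mu_s\le C\,\beta_\ell+C\,\beta_\ell^{p/2}\,\ell^{\gamma(1-p/2)},
\]
where the second term is present only for $p<2$. Both $s$ and $(1+s)p/2$ exceed $\gamma$ by at least $(1-\gamma)/2$. Therefore
\[
\sum_\ell\beta_\ell\le C\left(r^\gamma+r^s\log\frac1r\right)\le C\,r^\gamma,\qquad\sum_\ell\beta_\ell^{p/2}\ell^{\gamma(1-p/2)}\le C\big(r^\gamma+\Theta^{p/2}\big)\quad(p<2).
\]
If $|x-y|<r$ and $(x,y)$ lies in no $A_\ell$, then $x$, $y$, $x+h$ and $y+h$ all lie in $\{d<11r\}$. By \eqref{dec}, these pairs contribute at most $Cr^\gamma$.

We now apply \eqref{transl} to $\delta_hu$ and take the supremum over $|h|\le r$. This gives
\[
\Theta^p\le C\,r^{sp}\big(r^\gamma+\Theta^{p/2}\big).
\]
By Young's inequality, $\Theta^p\le C(r^{sp+\gamma}+r^{2sp})\le C\,r^{sp+\gamma}$.
\end{proof}

\subsection{Convergence of the eigenfunctions}
By \eqref{limit}, $E_{s_j}(u_j)=\Lambda^{s_j}_m\to\lambda^*_{m,p}$. Lemma \ref{compact} gives a subsequence converging in $L^p$ to some $u\in X^*$. As in \cite{BPS}, we observe that $u_j$ minimizes the convex functional
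\[
v\mapsto E_{s_j}(v)-p\,\Lambda^{s_j}_m\int J(u_j)\,v\,dx\qquad\text{on }X^{s_j}.
\]
Compare $u_j$ with a fixed $v\in X^*$, and pass to the limit by Lemma \ref{compact} and \eqref{upper}. It follows that $u$ minimizes $E_1(v)-p\,\lambda^*_{m,p}\int J(u)\,v\,dx$ on $X^*$. This is \eqref{limeq}.

Suppose now that for some $0<\theta<2$ we have $\|\delta_h^2u_j\|_p\le C|h|^\theta$ for all large $j$, that is, the sequence is bounded in $B^\theta_{p,\infty}(\R^N)$. By Lemma \ref{bounded} it converges in $L^q$, and it is bounded in $B^{\theta p/q}_{q,\infty}$ because $\|\delta^2_hu_j\|_q^q\le C\|\delta^2_hu_j\|_p^p$. By the Besov embedding \cite[Section 2.7.1]{Tr}, it is also bounded in $B^{\theta-N/p+N/q}_{q,\infty}$. Interpolation then gives convergence in $W^{t,q}(\R^N)$ for
\[
0<t<\max\left\{\frac{\theta p}q,\ \theta-\frac Np+\frac Nq\right\}.
\]

By \eqref{transl}, every $\theta<1$ is allowed, which proves (a). Under \eqref{H}, Lemma \ref{decay}(i) and Proposition \ref{besov} allow every $\theta<1+\gamma/p$. For large $j$ we then have $u_j\in W^{1,p}(\R^N)$ and, by Lemma \ref{decay}(i), $u_j/d\in L^p(\Omega)$. So $\zeta_ru_j\to u_j$ in $W^{1,p}$ as $r\searrow0$, and $u_j\in W^{1,p}_0(\Omega)$. With Remark \ref{equal}, this proves (b).

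On a Lipschitz set, Lemma \ref{decay}(ii) gives \eqref{dec} for any fixed $\gamma<1$, once $s$ is close to $1$. Hence every $\theta<1+1/p$ is allowed, and the maximum above approaches $\tau(q)$. This proves (c). The last assertion of the theorem is Proposition \ref{sharp}.\qed

\medskip
We end with the first-order term for $m=1$. Up to normalization, the functional below appears in \cite{KPT} for $p=2$ and in \cite{DH} for general $p$.

\begin{corollary}\label{first}
Let $\Omega$ be connected and satisfy \eqref{H}, and let $\varphi$ be the positive normalized first eigenfunction of the $p-$Laplacian. Then
\[
\lim_{s\nearrow1}\frac{(1-s)\,\lambda^s_{1,p}(\Omega)-K\lambda^1_{1,p}(\Omega)}{1-s}=pK\int_0^\infty\Big(\Phi_\varphi(r)-1_{(0,1)}(r)\,E_1(\varphi)\Big)\frac{dr}r,
\]
and the integral converges absolutely.
\end{corollary}
\begin{proof}
Let $u_s\ge0$ be normalized first eigenfunctions. Since $\lambda^1_{1,p}$ is simple, Theorem \ref{E}(b) shows that $u_s\in W^{1,p}_0(\Omega)$ for $s$ near $1$, and that $u_s\to\varphi$ in $W^{1+\eta,p}(\R^N)$ for some $\eta\in(0,1)$. By minimality,
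\[
E_s(u_s)-E_1(u_s)\le\Lambda^s_1-\lambda^1_{1,p}\le E_s(\varphi)-E_1(\varphi).
\]
By \eqref{polar}, $E_s(v)-E_1(v)=p\e\int_0^\infty(\Phi_v-1_{(0,1)}E_1(v))\,r^{p\e-1}dr$. On bounded subsets of $W^{1+\eta,p}$ we have $\|r^{-1}\delta_{r\sigma}v-\partial_\sigma v\|_p\le Cr^\eta$. Hence $|\Phi_v(r)-E_1(v)|\le Cr^\eta$ there, and also $\Phi_v(r)\le Cr^{-p}$. Divide by $\e$ and use dominated convergence on both sides.
\end{proof}

\appendix
\section{Sharpness of the Sobolev threshold}\label{app}

\begin{proposition}\label{sharp}
Let $p\le q<\infty$ and $t>\tau(q)$. There is a bounded Lipschitz domain on which the positive first eigenfunction $\varphi$ of the $p-$Laplacian, extended by zero, does not belong to $W^{t,q}(\R^N)$.
\end{proposition}
\begin{proof}
Since $\tau(q)<2$, we may assume $t<2$. Membership in $W^{t,q}$ would then imply $\|\delta^2_h\varphi\|_q\le C|h|^t$. If $N=1$, then $\tau(q)=1+1/q$ and an interval suffices, because $\varphi'$ jumps at the endpoints.

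Let $N\ge2$. If $p\ge N-1$, put $S=\{0\}\subset\R^{N-1}$ and $\beta=0$. If $p<N-1$, let $S$ be a self-similar Cantor set in the unit ball of $\R^{N-1}$, Ahlfors regular of dimension $0<\beta<N-1-p$. Let $\alpha_0=(1-(N-1)/p)_+$. We can choose $\beta$ as above and $\alpha>\alpha_0$ so that
\begin{equation}\label{choice}
\alpha+\frac{N-\beta}q<t.
\end{equation}
For $L\ge1$ consider the Lipschitz domain
\[
\Omega=\{|x'|<4,\ x_N<4\}\setminus F,\qquad F=\{x_N\le-L\dist(x',S)\}.
\]
We claim that, for large $L$, there are $c>0$ and a sequence of radii $r\searrow0$ such that
\begin{equation}\label{growth}
\varphi\ge c\,r^\alpha\quad\text{on }B^{z,r}:=\overline{B}_{r/2}((z,r)),\qquad\text{for every }z\in S.
\end{equation}

\noindent{\it Case $p\ge N-1$.} The circular cone $\R^N\setminus F$ carries a positive homogeneous $p-$harmonic function vanishing on its boundary, whose degree tends to $\alpha_0$ as $L\to\infty$. For $p>N-1$ this is \cite[Theorem A]{ALV}. For $p=N-1$ it is a result of Krol' and Maz'ya, recalled in the remark after that theorem. The cone is smooth away from its vertex, so by Hopf's lemma $\varphi$ dominates a positive multiple of this function on $\Omega\cap\partial B_1$. Since $\varphi$ is $p-$superharmonic in $\Omega$, comparison gives \eqref{growth}.

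\smallskip\noindent{\it Case $p<N-1$.} Let $V$ be the $p-$capacitary potential of $B'=\overline B_{1/2}(e_N)$ in $B_2$, and let $2c_0=\inf_{B_{1/4}}V>0$. Fix $0<\vartheta\le1/8$ with $\vartheta^\alpha\le c_0$. For $z\in S$ and $r\le1$, set $F_{z,r}=(F-(z,0))/r$.

The set $F_{z,r}\cap\overline B_2$ is covered by $CL^{\beta+1}$ balls of radius $1/L$, with $C$ independent of $z,r,L$. Its capacity is thus $O(L^{\beta+1+p-N})$, which tends to $0$. Hence the energy of the capacitary potential $V_{z,r}$ of $B'$ in $B_2\setminus F_{z,r}$ tends to that of $V$ as $L\to\infty$, uniformly in $z$ and $r$. By uniform convexity, $V_{z,r}\to V$ in $W^{1,p}$. By interior H\"older estimates, the convergence is uniform on $\vartheta B'$.

For large $L$ we therefore have $V_{z,r}\ge c_0$ on $\vartheta B'$, for all $z$ and $r$. Comparison gives $\min_{B^{z,\vartheta r}}\varphi\ge\vartheta^\alpha\min_{B^{z,r}}\varphi$, and \eqref{growth} follows for $r=\vartheta^n$.

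\smallskip
To conclude, take $h=2re_N$. If $z\in S$ and $|x-(z,r)|<r/(L+1)$, then $x-h$ and $x-2h$ lie in $F$. So $\delta_h^2\varphi(x-2h)=\varphi(x)\ge cr^\alpha$. There are at least $cr^{-\beta}$ disjoint balls of this kind, whence
\[
\|\delta^2_h\varphi\|_q\ge c\,r^{\alpha+(N-\beta)/q}.
\]
By \eqref{choice}, this is incompatible with $\|\delta^2_h\varphi\|_q\le C|h|^t$.
\end{proof}

\end{document}
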